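\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cext}{\C^{\mathrm{ext}}}
\renewcommand{\i}{\mathrm i}
\DeclareMathOperator{\SCI}{SCI}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing scattering resonances without error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scattering resonance, Solvability Complexity Index, determinant}
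\subjclass[2020]{47N40, 68Q25, 35B34}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Artzi, Marletta and R\"osler that the resonances of a Schr\"odinger operator with a compactly supported complex potential can be computed in one limit. The algorithm lists the lattice points at which the determinant of an explicit matrix is small. The threshold is dictated by the size of the matrix rather than by the discretization error, so no rate of convergence has to be proved. The argument covers every dimension, requires only continuity of the potential, and uses no bound on its support.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Ben-Artzi, Marletta and R\"osler \cite{BMR20,BMR23} proved that a single sequence of algorithms computes the resonances of all Schr\"odinger operators with compactly supported $\mathcal C^1$ potentials. Most of the proof in \cite{BMR20} is spent on finding an explicit rate of convergence for a discretization and carrying it through a chain of resolvent estimates. This suggests a question:
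\begin{quote}
\emph{Can resonances be computed in one limit without knowing how accurate the discretization is?}
\end{quote}
They can, and the proof becomes much shorter. The reason is that an $N\times N$ matrix which is bounded by $C$, together with its inverse, has a determinant of modulus at least $C^{-N}$. A threshold that decays faster than every exponential in $N$ therefore produces no spurious points. It also misses no resonance, because the approximate determinant has an \emph{exact} zero nearby.

\subsection{Quantum Resonances}

Let $q:\R^d\to\C$ be continuous with compact support, and let $H_q=-\Delta+q$. Let $\chi$ be the indicator function of an open cube $Q\supset\supp(q)$. For $\operatorname{Im}z>0$ the free resolvent $(-\Delta-z^2)^{-1}$ is convolution with
\begin{equation}\label{eq:G}
G(x,z)=\begin{cases}
\frac{\i}{4}\bigl(\frac{z}{2\pi|x|}\bigr)^{\frac{d-2}{2}}H^{(1)}_{\frac{d-2}{2}}(z|x|), & d\ge2,\\[1mm]
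\frac{\i}{2z}e^{\i z|x|}, & d=1.
\end{cases}
\end{equation}
This formula continues $K(z):=q(-\Delta-z^2)^{-1}\chi$ to the surface $\Cext$, which is $\C$ for odd $d$ and the logarithmic cover of $\C\setminus\{0\}$ for even $d$.

\begin{de}[Resonance, {\cite[Def.~1.1]{BMR20}}]
We write $\Res(H_q)$ for the set of poles in $\Cext$ of $z\mapsto(I+K(z))^{-1}$, and call its points \emph{resonances}.
\end{de}

The choice of $Q$ does not affect this set; see \cite{DZ} for background. For even $d$ we identify $\Cext$ with $\C$ through the coordinate $\log z$. Lattices, discs and distances on $\Cext$ always refer to this coordinate. In every dimension, $\Res(H_q)$ is then a closed subset of $\C$.

\subsection{The Solvability Complexity Index}

We need only the two lowest levels of the Solvability Complexity Index (SCI) of \cite{Hansen,BCHNS}. A \emph{computational problem} $(\Omega,\Lambda,\Xi,\mathcal M)$ consists of a set $\Omega$ of inputs, a set $\Lambda$ of functions $\Omega\to\C$ that may be evaluated, a metric space $\mathcal M$, and the map $\Xi:\Omega\to\mathcal M$ to be computed.

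\begin{de}[Arithmetic algorithm, SCI]
A map $\Gamma:\Omega\to\mathcal M$ is an \emph{arithmetic algorithm} if every input $H$ has a finite set $\Lambda_\Gamma(H)\subset\Lambda$ with two properties. First, $\Gamma(H)$ is obtained from the numbers $f(H)$, $f\in\Lambda_\Gamma(H)$, by finitely many arithmetic operations and comparisons. Second, any input $H'$ that yields the same numbers has $\Lambda_\Gamma(H')=\Lambda_\Gamma(H)$ and $\Gamma(H')=\Gamma(H)$.

The problem has $\SCI=0$ if $\Xi$ is an arithmetic algorithm. It has $\SCI=1$ if $\Xi$ is not one, but is the pointwise limit of a sequence of them.
\end{de}

Our metric space is $\mathrm{cl}(\C)$, the closed subsets of $\C$ with the Attouch--Wets metric \cite{Beer}. Convergence $A_n\to A$ in this space means that $\dist(\cdot,A_n)\to\dist(\cdot,A)$ locally uniformly. The empty set has to be admitted, since $\Res(H_0)=\emptyset$, and we put $\dist(\cdot,\emptyset)=+\infty$.

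\begin{remark}\label{rem:AW}
As in \cite[Rem.~1.7]{BMR20}, convergence follows from two conditions:
\begin{enumerate}[(a)]
\item each compact set disjoint from $A$ is disjoint from $A_n$ for all large $n$;
\item each neighborhood of a point of $A$ meets $A_n$ for all large $n$.
\end{enumerate}
Indeed, (a) gives $\liminf\dist(z,A_n)\ge\dist(z,A)$ and (b) gives $\limsup\dist(z,A_n)\le\dist(z,A)$. Pointwise convergence of $1$-Lipschitz functions is locally uniform. Both conditions are topological, so the choice of coordinate on $\Cext$ is immaterial.
\end{remark}

\subsection{Main Result}

Fix $d\ge1$ and $M>0$, and let $Q_M=(-\frac M2,\frac M2)^d$. Following \cite{BMR20}, let $\Omega_M$ consist of all $H_q$ with $q\in\mathcal C^1(\R^d;\C)$ and $\supp(q)\subset Q_M$. Let $\Lambda$ consist of the constant $M$, the point evaluations $H_q\mapsto q(x)$, and the values $G(x,z)$.

\begin{theorem}\label{th:main}
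$\SCI(\Omega_M,\Lambda,\Res(\cdot),\mathrm{cl}(\C))=1$. Moreover, the algorithms $\Gamma_n$ defined in \eqref{eq:Gamma} do not use $M$, and $\Gamma_n(H_q)\to\Res(H_q)$ for every continuous, compactly supported $q:\R^d\to\C$.
\end{theorem}

The first assertion is \cite[Th.~1.8]{BMR20}. Knowledge of the support was already dispensed with, for $\mathcal C^1$ potentials, in the journal version \cite{BMR23}.

\begin{remark}[Earlier work]
\begin{enumerate}[(i)]
\item From \cite{BMR20} we keep the operator $K(z)$, its approximation by step kernels, and the search over a very fine lattice. That proof thresholds the norm of an inverse matrix at a level set by the discretization error. It needs three operator estimates with explicit rates, gradient bounds for $G$ and $q$, comparisons of resolvent norms through an intermediate Galerkin operator, and a tiling of $\Cext$. Here these are replaced by Lemma~\ref{lem:test} and the qualitative Lemma~\ref{lem:kernel}.
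\item The same authors threshold a determinant in their work on obstacle resonances \cite{BMR22}. There it is a regularized Schatten-class determinant, approximated with explicit error bounds. Determinants of quadrature matrices go back to Fredholm and Hilbert; see \cite{Bornemann,ZB} for their numerical use. We need no infinite determinant, and we never ask whether our finite ones converge.
\item Step II of Lemma~\ref{lem:test} begins with the usual maximum principle proof of Hurwitz's theorem, applied to operators. The factor $E(z)$ in Section~\ref{sec:cont} is an elementary factor of the kind used by Gohberg and Sigal \cite{GS}, whose operator Rouch\'e theorem contains this form of Hurwitz's theorem. What we have not found elsewhere is the choice of threshold by dimension alone.
\end{enumerate}
\end{remark}

The result concerns computability only. We claim neither practical efficiency nor error control.

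\subsubsection*{Organization of the paper}
Section~\ref{sec:cont} describes the resonances as the points where an analytic operator family fails to be invertible. Section~\ref{sec:abstract} shows how determinants locate such points. Section~\ref{sec:alg} defines the algorithm and proves Theorem~\ref{th:main}. Appendix~\ref{app} checks the one estimate on $G$ that we use.

\section{Analytic Continuation}\label{sec:cont}

Put $U=\Cext$ if $d\ge2$ and $U=\C\setminus\{0\}$ if $d=1$. The function $G$ is continuous on $(\R^d\setminus\{0\})\times U$ and analytic in $z$. For each compact $B\subset U$,
\begin{equation}\label{eq:omega}
\omega_B(\delta):=\sup\bigl\{|x|^{d-\frac12}|G(x,z)| : 0<|x|\le\delta,\ z\in B\bigr\}\to0\qquad\text{as }\delta\to0;
\end{equation}
see Appendix~\ref{app}. Since $K(z)=\chi K(z)\chi$, we may work in $\h=L^2(Q)$. There $K(z)=qR(z)$, where $R(z)$ has the integral kernel $G(x-y,z)$. It is standard that $R$ is analytic on $U$ with compact values. This also follows from Lemma~\ref{lem:kernel}, whose proof uses only the properties of $G$ just listed.

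\begin{theorem}[Analytic Fredholm theorem, {\cite[Th.~VI.14]{RS}}]\label{th:fred}
Let $T:\C\to L(\h)$ be analytic, with $T(z)-I$ compact for all $z$ and $T(z)$ invertible for some $z$. Then $T^{-1}$ is meromorphic on $\C$. Its poles are exactly the points where $T$ is not invertible, and they have no accumulation point.
\end{theorem}

For $d\ge2$ we shall apply this to $I+K$. For $d=1$ we must first remove the pole of $K$ at the origin. Let $P$ be the orthogonal projection onto $\operatorname{span}\{q\}$ if $d=1$, let $P=0$ if $d\ge2$, and define
\begin{equation}\label{eq:T}
E(z)=I-P+zP,\qquad T(z)=E(z)\bigl(I+K(z)\bigr).
\end{equation}

\begin{lemma}\label{lem:T}
$T$ is analytic on all of $\Cext$. The set where $T$ is not invertible equals $\Res(H_q)$ and has no accumulation point.
\end{lemma}

\begin{proof}
If $d=1$, then by \eqref{eq:G} the only singularity of $K$ is at most a simple pole at $0$, with residue $K_{-1}f=\frac\i2\,q\int_Qf$. Since $E(z)K_{-1}=zK_{-1}$, the singularity of $T$ is removable.

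In every dimension $T-I$ is compact. For large $t>0$ we have $\|K(\i t)\|\le\|q\|_\infty t^{-2}<1$, so $T(\i t)$ is invertible. Hence Theorem~\ref{th:fred} applies, and $F:=(I+K)^{-1}=T^{-1}E$ is meromorphic. It remains to see that $F$ and $T^{-1}$ have the same poles. This is clear wherever $E$ is invertible, which leaves $d=1$, $z=0$.

If $T^{-1}$ is analytic at $0$, then so is $F$. Conversely, let $F$ be analytic at $0$. Taking residues in $F(I+K)=I$ gives $F(0)q=0$, that is, $F(0)P=0$. Therefore $T(z)^{-1}=F(z)(I-P)+z^{-1}F(z)P$ is analytic at $0$.
\end{proof}

\section{An Abstract Determinant Test}\label{sec:abstract}

In this section $\h$ is any Hilbert space, $T,T_n:\C\to L(\h)$ are analytic, and $Z$ is the set of points where $T$ is not invertible. We assume that $Z$ has no accumulation point and that the following hold.
\begin{itemize}
\item[(H1)] $T_n\to T$ in operator norm, locally uniformly on $\C$.
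\item[(H2)] For all $z$, the range of $T_n(z)-I$ lies in a subspace $\h_n$ of finite dimension $N_n$.
\item[(H3)] The numbers $\eps_n>0$ satisfy $C^{N_n}\eps_n\to0$ for every $C\ge1$.
\end{itemize}
By (H2), $T_n(z)$ maps $\h_n$ into itself. Define
\begin{equation}\label{eq:lattice}
D_n(z)=\det\bigl(T_n(z)|_{\h_n}\bigr),\qquad
\mathcal L_n=\{z\in\eps_n^2(\Z+\i\Z) : 0<|z|\le n\},
\end{equation}
where an empty determinant equals $1$.

\begin{lemma}\label{lem:test}
The sets $\Theta_n=\{z\in\mathcal L_n:|D_n(z)|\le\eps_n\}$ converge to $Z$ in $\mathrm{cl}(\C)$.
\end{lemma}

\begin{proof}
With respect to $\h_n\oplus\h_n^\perp$, the operator $T_n(z)$ is block triangular with diagonal blocks $T_n(z)|_{\h_n}$ and $I$. So it is invertible exactly when $D_n(z)\ne0$. As $D_n(z)$ is a product of $N_n$ eigenvalues of $T_n(z)$,
\begin{equation}\label{eq:det}
\|T_n(z)^{-1}\|^{-N_n}\le|D_n(z)|\le\|T_n(z)\|^{N_n},
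\end{equation}
the first inequality holding whenever the inverse exists. We verify the two conditions of Remark~\ref{rem:AW}.

\emph{I. No spurious points.} Let $B$ be compact and disjoint from $Z$. Then $T^{-1}$ is bounded on $B$. By (H1) and the Neumann series there is $C\ge1$ such that
\begin{equation}\label{eq:stable}
\|T_n(z)^{-1}\|\le C\qquad\text{for all $z\in B$ and all large $n$.}
\end{equation}
By \eqref{eq:det} and (H3), $|D_n|\ge C^{-N_n}>\eps_n$ on $B$ for large $n$. Thus $\Theta_n\cap B=\emptyset$.

\emph{II. No missing points.} Let $z_0\in Z$, and let $r\in(0,1)$ be so small that the circle $B=\{|z-z_0|=r\}$ avoids $Z$. Then \eqref{eq:stable} holds on $B$. Take $n$ so large that also $\|T_n(z_0)-T(z_0)\|<1/C$.

We claim that $D_n$ has a zero $w_n$ with $|w_n-z_0|\le r$. Otherwise $T_n^{-1}$ is analytic on the closed disc, and the maximum principle gives $\|T_n(z_0)^{-1}\|\le C$. The Neumann series then shows that $T(z_0)$ is invertible, a contradiction.

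By (H1) there is $C_1\ge1$ with $\|T_n(z)\|\le C_1$ for $|z-z_0|\le3$. By \eqref{eq:det} and Cauchy's estimate, $|D_n'(z)|\le C_1^{N_n}$ for $|z-z_0|\le2$. For large $n$ we can pick $z_n\in\mathcal L_n$ with $|z_n-w_n|\le2\eps_n^2\le r$, and (H3) gives
\[
|D_n(z_n)|\le2C_1^{N_n}\eps_n^2\le\eps_n.
\]
So for all large $n$ the set $\Theta_n$ has a point within $2r$ of $z_0$, and $r$ can be arbitrarily small.
\end{proof}

\section{Definition of the Algorithm}\label{sec:alg}

\subsection{Discretization}

For $j\in\frac1n\Z^d$ let $S_j=j+[0,\frac1n)^d$, and write $[x]=j$ when $x\in S_j$. Put $e_n=\frac1{2n}(1,\dots,1)$. Let $R_n(z)$ be the operator on $\h=L^2(Q)$ with integral kernel
\[
G\bigl([x]-[y]-e_n,\,z\bigr).
\]
The shift by half a cell keeps the first argument away from the singularity of $G$. The operator $R_n(z)$ has finite rank and is analytic in $z\in U$.

\begin{lemma}\label{lem:kernel}
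$R_n\to R$ in operator norm, locally uniformly on $U$.
\end{lemma}

\begin{proof}
Write $v=x-y$ and $v_n=[x]-[y]-e_n$. Each coordinate of $v_n$ is an odd multiple of $\frac1{2n}$, and differs from the same coordinate of $v$ by less than $\frac3{2n}$. Hence
\[
|v-v_n|\le\tfrac{3\sqrt d}{2n}\le3|v_n|,\qquad\text{and so}\qquad|v|\le4|v_n|.
\]
Fix a compact set $B\subset U$ and let
\[
\eta_n=\sup\bigl\{|v|^{d-\frac12}\,|G(v_n,z)-G(v,z)| : x,y\in Q,\ x\ne y,\ z\in B\bigr\}.
\]
By Young's convolution inequality, $\|R_n(z)-R(z)\|\le\eta_n\int_{|v|\le\diam Q}|v|^{\frac12-d}\,dv$ for $z\in B$. The integral is finite, so it suffices to prove $\eta_n\to0$.

Let $\delta>0$, and take $n$ so large that $|v-v_n|\le\delta/2$. Where $|v|\le\delta$, the quantity under the supremum is at most $(4^d+1)\,\omega_B(2\delta)$, because $|v|\le4|v_n|$. Where $|v|>\delta$, it tends to $0$ uniformly, because $G$ is uniformly continuous on $\{\delta/2\le|v|\le\diam Q+\delta\}\times B$. Thus $\limsup\eta_n\le(4^d+1)\,\omega_B(2\delta)$. Now let $\delta\to0$ and use \eqref{eq:omega}.
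\end{proof}

\subsection{The Algorithm}

Let $\eps_n=2^{-n^{d+1}}$ and let $\mathcal L_n$ be the lattice in \eqref{eq:lattice}. Put
\[
J_n=\{j\in\tfrac1n\Z^d:|j|\le n,\ q(j)\ne0\},\qquad
A_n(z)=\Bigl(n^{-d}\,q(j)\,G(j-k-e_n,z)\Bigr)_{j,k\in J_n}.
\]
Let $s_n=1$ if $d=1$ and $J_n\ne\emptyset$, and $s_n=0$ otherwise. The algorithm is
\begin{equation}\label{eq:Gamma}
\boxed{\ \Gamma_n(H_q)=\bigl\{z\in\mathcal L_n:\ \bigl|z^{s_n}\det\bigl(I+A_n(z)\bigr)\bigr|\le\eps_n\bigr\}.\ }
\end{equation}
It reads $q$ and $G$ on finite sets that can be chosen independently of $q$. It then evaluates finitely many polynomials in these values and compares their squared moduli with $\eps_n^2$. Hence $\Gamma_n$ is an arithmetic algorithm. Neither $M$ nor $Q$ appears in it.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{I. One limit suffices.} Let $q$ be continuous with compact support in $Q$. Put $q_n(x)=q([x])$ and $K_n=q_nR_n$. Define $P_n$, $E_n$ and $T_n=E_n(I+K_n)$ as in \eqref{eq:T}, with $q_n$ in place of $q$. For $d=1$ the residue of $K_n$ at $0$ is $f\mapsto\frac\i2\,q_n\int_Qf$. So, as in Lemma~\ref{lem:T}, $T_n$ is analytic on all of $\Cext$. We check (H1)--(H3).

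Since $q_n\to q$ uniformly, Lemma~\ref{lem:kernel} gives $K_n\to K$ locally uniformly on $U$. Also $P_n\to P$ in norm; note that $q=0$ forces $q_n=0$. Therefore $T_n\to T$ locally uniformly on $U$. For $d=1$ the maximum principle extends this across $0$. This proves (H1).

Discard finitely many $n$, so that every $j\in\frac1n\Z^d$ with $q(j)\ne0$ satisfies $|j|\le n$ and $S_j\subset Q$. Then $q_n=\sum_{j\in J_n}q(j)\mathbf 1_{S_j}$. The ranges of $K_n(z)$ and $P_n$ thus lie in
\[
\h_n=\operatorname{span}\{\mathbf 1_{S_j}:j\in J_n\},
\]
which gives (H2). The cells $S_j$, $j\in J_n$, are disjoint subsets of $Q$, so $N_n=\#J_n\le|Q|\,n^d$. Hence $C^{N_n}2^{-n^{d+1}}\to0$ for every $C\ge1$, which is (H3).

In the basis $(\mathbf 1_{S_j})_{j\in J_n}$ the matrix of $K_n(z)|_{\h_n}$ is $A_n(z)$, and $P_n$ has rank $s_n$. Consequently
\[
D_n(z)=z^{s_n}\det\bigl(I+A_n(z)\bigr),\qquad z\in U,
\]
and $\Gamma_n(H_q)=\Theta_n$. By Lemmas~\ref{lem:T} and~\ref{lem:test}, $\Gamma_n(H_q)\to\Res(H_q)$.

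\emph{II. One limit is needed.} Suppose that $\Res(\cdot)$ is an arithmetic algorithm on $\Omega_M$. On the input $q=0$ it reads the potential at finitely many points and returns $\emptyset$. Choose $0\le f\in\mathcal C_c^\infty(Q_M)$, not identically zero, that vanishes at these points. The function $u=(1-\Delta)^{-1}f=\int_0^\infty e^{-t}e^{t\Delta}f\,dt$ is smooth, and it is strictly positive because the heat kernel is.

Put $q=-f/u$. Then $H_q\in\Omega_M$, and $q$ vanishes at all the points that were read, so the algorithm again returns $\emptyset$. But $K(\i)f=qu=-f$, so $\i\in\Res(H_q)$ by Lemma~\ref{lem:T}. This contradiction shows that $\SCI\ne0$.
\end{proof}

\appendix
\section{Fundamental Solution}\label{app}

For $d=1$ the properties of $G$ stated in Section~\ref{sec:cont} are immediate from \eqref{eq:G}. For $d\ge2$, put $\nu=\frac{d-2}2$ and $\phi(t)=t^\nu H^{(1)}_\nu(t)$, so that
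\[
G(x,z)=\tfrac\i4(2\pi)^{-\nu}\,|x|^{2-d}\,\phi(z|x|).
\]
For odd $d$, $\phi(t)$ is $e^{\i t}$ times a polynomial \cite[10.1.16]{AS}. For even $d$, $\phi(t)=a(t)+b(t)\log t$ with even entire functions $a$ and $b$ \cite[9.1.10--11]{AS}. In both cases $G$ is continuous on $(\R^d\setminus\{0\})\times\Cext$ and analytic in $z$. Moreover, for $z$ in a compact subset of $\Cext$ and $0<|x|\le1$,
\[
|x|^{d-\frac12}|G(x,z)|\le C\,|x|^{\frac32}\bigl(1+\bigl|\log|x|\bigr|\bigr).
\]
This proves \eqref{eq:omega}.

For even $d$, the algorithm evaluates $G$ on all sheets of $\Cext$, as does the one in \cite{BMR20}. Access to the principal sheet would be enough, since the form of $\phi$ gives
\[
G(x,e^{\i m\pi}z)=(1-m)\,G(x,z)+m\,G(x,e^{\i\pi}z),\qquad m\in\Z.
\]

\end{document}
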